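# A Short Proof for the Fully Dynamic Distributed Maintenance of Sparse Spanners

Claude

*Autonomous unpublished manuscript*

**Abstract**

Elkin showed that a sparse $(2t-1)$-spanner can be maintained in an asynchronous, fully dynamic network with quiescence time $3t$. His algorithm undoes and repairs earlier decisions when an edge crashes, and most of his analysis concerns this mechanism.

We give a short, self-contained proof of his theorem with an algorithm that has no repair mechanism. Every vertex lists its edges from oldest to newest, and repeatedly applies Baswana's streaming rule to the latest messages on these edges. One induction on the level of a cluster handles insertions, crashes and asynchrony together. As a by-product, the quiescence time drops to $\min\{2t,t+2\}$.

# 1 Introduction

## 1.1 Discussion and Main Results

A subgraph $H$ *spans* an edge if it joins the endpoints by a path of length at most $2t-1$. It is a *$(2t-1)$-spanner* if it spans every edge. We wish to maintain a sparse spanner of an $n$-vertex network whose edges appear and crash. The *quiescence time* is the time from the last update until the spanner is correct.

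The main theorem of Elkin [10, Theorem 9.18] provides a randomized algorithm for synchronous and asynchronous networks, with $O(\log n)$-bit messages. The algorithm distinguishes at most $n(t-1)$ *tree edges*. Their crashes are called *hard*, and other crashes *soft*. The theorem makes five assertions.

- **(E1)** With high probability the spanner has $O((t\log n)^{1-1/t}n^{1+1/t})$ edges.
- **(E2)** The quiescence time is at most $3t$.
- **(E3)** If no edge crashes after time $\gamma$, an edge present at time $\beta\ge\gamma$ is spanned at all times from $\beta+3t$ on, even if edges keep appearing.
- **(E4)** The guarantees for soft crashes resume $t$ time units after the last hard crash. In particular, if that crash is at time $\gamma$ and nothing crashes between $\gamma$ and $\gamma+t$, an edge present at time $\beta\ge\gamma+t$ is spanned by time $\beta+2t$.
- **(E5)** If all crashes are soft, the quiescence time is at most $2t$. If there are no crashes, every edge is spanned within $2t$ time units of its appearance.

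We derive all five from Theorem 5.3 below. The space and local processing bounds of [10] are preserved too; see Table 1.

| | Quiescence time | Delay in (E3) | Space at $v$, in bits | Local time per edge per step |
|---|---|---|---|---|
| [10] | $3t$ | $3t$ | $O(deg(v)\log n)$ | expected $O(1)$ |
| **This paper** | $\min\{2t,t+2\}$ | $2t$ | $O(deg(v)\log n)$ | expected $O(1)$ |

Table 1: The two algorithms. The stretch, spanner size and message length are the same.

## 1.2 Related Work

The proof in [10] passes through static, incremental, asynchronous, semi-decremental and fully dynamic algorithms. The last of these uses edge statuses, replacement queues, crash messages and a case analysis of the edges that must be scanned again. We know of no other proof of the whole theorem.

Baswana, Khurana and Sarkar [6] gave fully dynamic distributed algorithms with low amortized communication, for synchronous networks. Another route is to take a fast static algorithm [7, 11] and let each vertex keep recomputing all of its rounds from its neighbors' messages [2, 3, 12]. This easily gives quiescence time $O(t)$. However, it multiplies the message length and space by the number of rounds. It also does not give (E3), since insertions may keep changing the clusters around an old edge.

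## 1.3 Techniques

The rule that we apply to each edge is that of Baswana's streaming algorithm [5], which builds on Baswana and Sen [7]. The arguments for the radius of a cluster and the number of edges per level come from these papers. Recomputing from the latest messages is the standard idea of [2, 3, 12]. Edge ages, and guarantees for edges that survive a time window, appear for other problems in [8] and [4], respectively.

We add two observations.

1. If each vertex applies the streaming rule to its edges *in order of age*, a new edge cannot change what the vertex sends on older edges. A crash needs no treatment either: the edge is just missing from the next scan. The orders at different vertices need not agree.
2. A vertex has up to $t$ cluster centers, but the tree edges depend only on the *ranks* of these centers, which fit in $t$ bits. Two identifiers per message then suffice for choosing the other edges.

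## 1.4 The Structure of the Paper

Section 2 describes the model. Sections 3 and 4 present and analyze the algorithm with messages of $O(t\log n)$ bits. Section 5 shortens the messages and concludes the proof.

# 2 Preliminaries

As in [10], the vertices have identifiers in $\{1,\dots,n\}$, they know $n\ge 2$, and $1\le t=O(\log n)$. Each vertex acts in instantaneous *steps*, finitely many in any bounded time interval. The state at time $x$ is the state after all steps up to and including time $x$.

An edge is *live* from its appearance until its crash. Initial edges appear at time 0, and a link that reappears is a new edge. A vertex update is treated as an update of all incident edges. The time unit is defined by two conditions.

- An update at time $x$ is noticed by each endpoint at a step in $(x,x+1]$, not necessarily simultaneously. Updates of one link are noticed in order. A vertex notices an edge no later than it reads the first message on it, and reads nothing on it after noticing its crash.
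- A message sent at time $x$ is read at a step in $(x,x+1]$, in FIFO order. The one exception is that it may be lost, together with all later messages, if its edge has crashed by time $x+1$.

A synchronous network is the special case in which every vertex takes a step at every integer time.

The adversary is oblivious. Before the coins are tossed it fixes the *schedule*: the updates, the steps, the step at which each update is noticed, and the step at which each possible message would be read. Only the size bound uses this assumption.

Our algorithm omits a message that repeats the previous one on the same edge. This never changes the latest message held by the receiver, so in the analysis we pretend that the repetitions are sent. From now on, a path that spans an edge must consist of live edges.

# 3 The Algorithm

Let $0<p\le1$ be a parameter. Each vertex $v$ independently draws, once, a *rank* $r(v)\in\{0,\dots,t-1\}$ with $\mathbb P(r(v)\ge i)=p^i$.

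A *stack* $A$ is a nonempty set of vertices of distinct ranks. Its *height* $h(A)$ is its largest rank. Its *entry* $A[i]$ is the member of least rank among those of rank at least $i$, and $A[i]=\bot$ if $h(A)<i$. One should think of $A[i]$ as the center of the level-$i$ cluster of the vertex that holds $A$. Every message is a stack, with the ranks attached.

When $v$ reads its first message on an edge $e$, it *opens a port* $(v,e)$ and appends it to a list. Ties are broken by the neighbor's identifier. The port stores the latest message read on $e$, denoted $in(v,e)$.

---

**Algorithm 1** One step of a vertex $v$. Lines 2–8 are called the *scan*.

1: Delete the ports of edges whose crash is noticed. Read the arrived messages, opening ports as needed.
2: $A\leftarrow\{v\}$; erase all marks.
3: **for** each port $(v,e)$, in list order, **do**
4: &emsp; $out(v,e)\leftarrow A$; $\ i\leftarrow h(A)$; $\ c\leftarrow in(v,e)[i]$
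5: &emsp; **if** $c\ne\bot$ and $r(c)>i$ **then**
6: &emsp;&emsp; mark the port as a *tree port*; $A\leftarrow A\cup\{c\}$
7: &emsp; **else if** $c\ne\bot$ **then**
8: &emsp;&emsp; mark the port as a *cross port*; *keep* it unless an earlier cross port has the same $c$
9: Send $out(v,e)$ on every port, and the *greeting* $\{v\}$ on every known edge that has no port yet.

---

The values $i$ and $c$ on line 4 are the *level* and the *center* of the port. The spanner $H$ consists of the edges of the tree ports and of the kept cross ports. A crash is *hard* if the edge has a tree port at the time of the crash or later, and *soft* otherwise.

Four facts are immediate.

- Each tree port raises the height, so a vertex has at most $t-1$ tree ports.
- The level of a cross port equals the rank of its center.
- Entry 0 of every message is its sender.
- Deleting a port that is not a tree port does not change $out$ at any other port.

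During a scan, an entry $A[i]$ never changes once it differs from $\bot$. The *level-$i$ sequence* of the scan begins at that moment with $A[i]$. It continues with the entries $in(v,e)[i]\neq\bot$ of all subsequent ports. If $A[i]$ remains $\bot$, the sequence is empty. Let $r_i$ denote the vector of truncated ranks $\min\{r(w),i\}$, $w\in V$.

**Lemma 3.1** *At every point of a scan, $A[i+1]$ is the first member of rank greater than $i$ in the level-$i$ sequence so far, or $\bot$ if there is none. Hence the entries $0,\dots,i+1$ of $A$ are determined by $r_{i+1}$ and the entries $0,\dots,i$ of the messages on the ports scanned so far.*

**Proof:** While $A[i]=\bot$, also $A[i+1]=\bot$. If $A[i]$ has rank greater than $i$, then $A[i+1]=A[i]$. Otherwise the height is exactly $i$. The scan then inspects entry $i$ of each port until it finds one of greater rank, and this vertex becomes $A[i+1]$. The second assertion follows by induction on $i$, starting from $A[0]=v$. ∎

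# 4 The Analysis

## 4.1 The Size of the Spanner

Fix a time and a vertex $v$, and consider the latest scan of $v$. For $i\le t-2$, let $X_i$ count the distinct vertices in the level-$i$ sequence before its first member of rank greater than $i$. If there is no such member, count the whole sequence. Put $X=\sum_{i\le t-2}X_i$, and let $Y$ be the number of vertices of rank $t-1$ in the network. Kept cross ports have distinct centers, so $v$ contributes at most
$$t-1+X+Y \tag{1}$$
edges to $H$.

**Lemma 4.1** *The variable $X_i$ is a function of $r_{i+1}$, and $\mathbb P(X_i\ge k\mid r_i)\le(1-p)^k$ for every $k\ge 0$.*

**Proof:** The schedule determines all port lists, and the step from which each stored message originates. Entry 0 of a message is its sender. By Lemma 3.1 and induction on $j\le i$, the vector $r_i$ therefore determines entries $0,\dots,j$ of every stack in the execution. So it determines the level-$i$ sequence, and $r_{i+1}$ determines $X_i$. Given $r_i$, the distinct members of this fixed sequence have rank greater than $i$ independently, each with probability $p$. ∎

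**Corollary 4.2** *Fix a time. If $p=n^{-1/t}$, then $\mathbb E|H|\le t\,n^{1+1/t}$. If $p=(\ln n/n)^{1/t}$, then for every constant $K$, $|H|=O((t\log n)^{1-1/t}n^{1+1/t})$ with probability at least $1-n^{-K}$.*

**Proof:** We have $\mathbb EX_i\le(1-p)/p$ and $\mathbb EY=np^{t-1}$. For the first choice of $p$, the expectation of (1) is thus at most $(t-1)/p+np^{t-1}=t\,n^{1/t}$.

For the second choice, put $\mu=(\ln n)/p=n^{1/t}(\ln n)^{1-1/t}$ and $z=1+p/2\ge e^{p/3}$. Lemma 4.1 gives $\mathbb E(z^{X_i}\mid r_i)\le p/(1-(1-p)z)\le2$. Since $X_0,\dots,X_{i-1}$ are functions of $r_i$, it follows that $\mathbb Ez^X\le2^t$. By Markov's inequality,
$$\mathbb P(X\ge Ct\mu)\le2^t\,n^{-Ct/3}. \tag{2}$$
The variable $Y$ is binomial with mean $\mu\ge\ln n$. By the Chernoff bound, $\mathbb P(Y\ge C\mu)\le2^{-C\mu}\le n^{-C/2}$ for $C\ge6$. Take a large constant $C$ and a union bound over $v$. Then $|H|=O(t\mu n)$, and it remains to note that $t\le2t^{1-1/t}$. ∎

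**Remark:** If the total number $U$ of updates is polynomial in $n$, the high-probability bound holds at all times simultaneously. Call a step *0-active* if it notices an update or opens a port. Call it *$(i+1)$-active* if it is $i$-active or reads a message sent in an $i$-active step. These notions depend only on the schedule. By Lemma 3.1 and induction, entries $0,\dots,i$ of the stored messages change only in $i$-active steps. So $X$ changes only in $(t-1)$-active steps. There are at most $4Un^{t-1}$ of those, and (2) allows a union bound over them.

## 4.2 The Quiescence Time

Fix times $\beta<\tau$ such that **no hard crash occurs in $(\beta,\tau]$**. The lemmas below concern the execution up to time $\tau$. Put $\lambda=2$. If no edge appears in $(\beta,\tau]$, we may take $\lambda=1$ instead. For every port define
$$s(v,e)=\max\{\beta+2,\ \text{the time at which } (v,e) \text{ is opened}\}.$$

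An edge that appeared by time $\beta$ is noticed by time $\beta+1$. Hence its ports open by time $\beta+2$, unless the edge has crashed and they never open. We use three properties.

- **(P1)** From time $\beta+1$ on, every tree port belongs to a live edge, and no later step deletes a tree port.
- **(P2)** The function $s$ is nondecreasing along each port list.
- **(P3)** Suppose that $v$ opens a port for $e=(v,u)$. Then $u$ opens its port by time $s(v,e)+\lambda-1$, unless $e$ has crashed by then and $u$ never opens it. So $s(u,e)\le s(v,e)+\lambda-1$ whenever both are defined.

Property (P1) holds because crashes up to time $\beta$ are noticed by time $\beta+1$, and later crashes are soft. Property (P2) is the definition of the list. For (P3) with $\lambda=2$, note that $v$ sends its first message on $e$ no later than it opens the port. With $\lambda=1$, every port opens by time $\beta+2$.

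The next lemma shows that the stacks settle one level at a time.

**Lemma 4.3** *Let $(v,e)$ be a port with $e=(v,u)$, let $0\le i\le t-1$, and put $x=s(v,e)+\lambda i$. From time $x$ on, as long as the port exists:*

*(a) entries $0,\dots,i$ of $in(v,e)$ are constant;*

*(b) entries $0,\dots,i+1$ of $out(v,e)$ are constant;*

*(c) if $i\ge1$ and $e$ is live, then $in(v,e)$ and $out(u,e)$ agree in entries $0,\dots,i$.*

**Proof:** We use induction on $i$, for all ports at once. For $i=0$, part (a) holds because entry 0 is $u$.

Let $i\ge1$. If $u$ never opens a port for $e$, it sends only greetings, so (a) holds, and (c) is vacuous by (P3). Otherwise, by (b) for $i-1$, entries $0,\dots,i$ of $out(u,e)$ are constant from time
$$s(u,e)+\lambda(i-1)\le x-1$$
on. Thus the last message that $u$ sends on $e$ by time $x-1$ agrees in these entries with all later ones. Either this message is read by time $x$, or $e$ has crashed and it is lost with all later ones. This proves (a) and (c).

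Finally, (a) implies (b) for the same $i\ge0$. A step of $v$ after time $x$ deletes no tree port, by (P1). It adds ports only behind $(v,e)$. By (a) and (P2), it does not change entries $0,\dots,i$ on the ports before $(v,e)$. Now apply Lemma 3.1. ∎

A port has level $i$ exactly when its $out$ has entry $i$ different from $\bot$ and entry $i+1$ equal to $\bot$. So if a port has level $i$ and center $c$ at time $\tau$, it has this level and center throughout $[s(v,e)+\lambda i,\tau]$.

## 4.3 The Stretch Guarantee

**Lemma 4.4** *Suppose that at time $\tau$ the edge $e=(v,u)$ is live, the port $(v,e)$ has level $i$ and center $c\ne\bot$, and $s(v,e)+\lambda i\le\tau$. Then either $c=u$, or $u$ has a tree port $(u,e')$ before $(u,e)$, with $e'$ live, with center $c$ and level $j<i$, such that*
$$s(u,e')+\lambda j\le s(v,e)+\lambda i-1. \tag{3}$$
*Consequently, $u$ is joined to $c$ by a path of at most $i$ live tree edges.*

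**Proof:** Let $c\ne u$. Then $i\ge1$, and $c=out(u,e)[i]$ by Lemma 4.3(c). So $u$ added $c$ to its stack at an earlier tree port $(u,e')$, of some level $j<r(c)$. The stack then had a member of rank $j$, which also lies in $out(u,e)$. Since $c$ has the least rank that is at least $i$ in $out(u,e)$, we get $j<i$.

The edge $e'$ is live by (P1), and (3) follows from (P2) and (P3). The port $(u,e')$ again satisfies the hypothesis of the lemma, so the path is obtained by induction on $i$. ∎

**Lemma 4.5** *Let $\tau\ge\beta+2+\lambda(t-1)$, and let $e$ be live throughout $[\beta,\tau]$. Suppose that no edge sharing an endpoint with $e$ crashes in $(\tau-1,\tau]$. Then $H$ spans $e$ at time $\tau$.*

**Proof:** Both ports of $e$ are open and have $s=\beta+2$. Write $e=(v,u)$, where the level $i$ of $(v,e)$ is at most the level of $(u,e)$. Then $out(u,e)[i]\ne\bot$. Hence the center $c$ of $(v,e)$ is not $\bot$, by Lemma 4.3(c) if $i\ge1$, and because $c=u$ if $i=0$.

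If $(v,e)$ is a tree port, then $e\in H$. Otherwise it is a cross port, and $v$ keeps a cross port $(v,e')$ with center $c$, at or before $(v,e)$. This port has level $r(c)=i$, and $s(v,e')=\beta+2$ by (P2). The edge $e'=(v,u')$ is live, since $v$ has noticed all crashes up to time $\tau-1$.

By Lemma 4.4, each of $u$ and $u'$ is joined to $c$ by at most $i$ live tree edges. Together with $e'$, this connects $v$ to $u$ by at most $2i+1\le2t-1$ live edges of $H$. ∎

# 5 Adapting the Algorithm to Short Messages

## 5.1 The Algorithm

The level of a port, the rank of its center, and whether it is a tree or a cross port all depend only on ranks. Identifiers, which we now call *names*, are needed only on line 8. So instead of a stack $B$, the vertex $v$ sends on $e$:

1. the set of ranks of $B$, as a vector of $t$ bits;
2. the name of $B[t-1]$;
3. the name of $B[h]$, where $h$ is the height reported in the latest message that $v$ has read on $e$.

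Each name is tagged with its rank. A name is omitted if the entry is $\bot$ or if $v$ does not know it, and a greeting has no third field. The message has $O(\log n)$ bits.

A port is *named* if its stored message contains a name tagged with the rank of its center. A vertex knows its own name. It knows the name of a member added on line 6 exactly when that tree port is named in the current scan. On line 8, it keeps the first *named* cross port of each center, and no others.

## 5.2 The Analysis

Run both algorithms with the same ranks and schedule. By induction on the steps, they have the same rank sets and the same tree and cross ports. Likewise, every name sent is the member of that rank in the corresponding stack of Algorithm 1.

We may therefore speak of the stacks and centers of Algorithm 1, and Lemmas 4.1, 4.3 and 4.4 apply unchanged. Kept ports still have distinct centers, so (1), Corollary 4.2 and the remark after it hold as well. The proof of Lemma 4.5 applies provided that its port $(v,e)$ is named.

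**Lemma 5.1** *A port whose center has rank $t-1$ is always named.*

**Proof:** If a stack $B$ has a member of rank $t-1$, this member is $B[t-1]$. By induction on the steps, the owner of $B$ knows its name: either it is the owner itself, or the name arrived in the second field of a message. Hence every message encoding $B$ contains the name. ∎

**Lemma 5.2** *Suppose that at time $\tau$ the edge $e=(v,u)$ is live and the port $(v,e)$ has level $i$ and center $c\ne\bot$. Put $x=s(v,e)+\lambda i$. Then the port is named throughout $[x+2,\tau]$.*

**Proof:** We use induction on $i$, and may assume that $x+2\le\tau$. The port has level $i$ and center $c$ throughout $[x,\tau]$. So throughout $[x+1,\tau]$, the latest message that $u$ has read on $e$ reports height $i$. During this interval $out(u,e)[i]=c$, by Lemma 4.3(c), or trivially if $i=0$.

Moreover, $u$ knows the name of $c$ during this interval. This is clear if $c=u$. Otherwise, take the tree port $(u,e')$ of Lemma 4.4. By (3) and the induction hypothesis, it has center $c$ and is named throughout $[x+1,\tau]$.

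Hence the last message that $u$ sends on $e$ by time $x+1$, and all later ones, name $c$ in the third field. The first of these is read by time $x+2$. ∎

Now let
$$\tau\ge\beta+\lambda(t-2)+4. \tag{4}$$
The right-hand side is $\beta+2t$ for $\lambda=2$ and $\beta+t+2$ for $\lambda=1$. In both cases it is at least $\beta+2+\lambda(t-1)$. The port $(v,e)$ in the proof of Lemma 4.5 has $s(v,e)=\beta+2$. It is named at time $\tau$ by Lemma 5.1 if its level is $t-1$, and by Lemma 5.2 otherwise. So the conclusion of Lemma 4.5 holds for the short messages under (4).

If there are no updates at all after time $\beta$, take $\lambda=1$. By Lemmas 4.3, 5.1 and 5.2, at time $\beta+t+2$ all rank sets are final and all ports with a center are named for good. After that, every message would be a repetition, and none is sent.

## 5.3 Local Space and Time Requirements

A vertex stores $O(1)$ words per incident edge, and a stack with at most $deg(v)+1$ members. It composes each message when the scan reaches the port, so the stacks $out(v,e)$ are not stored.

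For each port the scan performs $O(1)$ word operations, such as finding the lowest set bit. It also performs $O(1)$ operations on two dictionaries: the stack, keyed by rank, and the set of kept centers. With hashing [9] these take expected $O(1)$ time. Alternatively, the linear-space dictionary of [1] takes $O(\sqrt{\log q/\log\log q})$ worst-case time per operation on $q$ keys. Here $q\le deg(v)+1$, and $q$ is at most $t+X+Y$.

We have proved the following.

**Theorem 5.3** *In a synchronous or asynchronous fully dynamic network, the algorithm maintains an edge set $H$, containing at most $n(t-1)$ tree edges, with the following properties.*

1. *At any fixed time, $|H|=O((t\log n)^{1-1/t}n^{1+1/t})$ with high probability. With the other choice of $p$, $\mathbb E|H|\le t\,n^{1+1/t}$.*
2. *Let $e$ be live throughout $[\beta,\tau]$. Suppose that no hard crash occurs in $(\beta,\tau]$, and that no edge sharing an endpoint with $e$ crashes in $(\tau-1,\tau]$. If $\tau\ge\beta+2t$, then $H$ spans $e$ at time $\tau$. If no edge appears in $(\beta,\tau]$, then $\tau\ge\beta+t+2$ also suffices.*
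3. *Messages have $O(\log n)$ bits, and none is sent more than $t+2$ time units after the last update. A vertex $v$ uses $O((deg(v)+1)\log n)$ bits, and expected $O(1)$ time per edge per step.*

This contains Theorem 9.18 of [10].

- Assertion (E1) is part 1.
- For (E2) and the first half of (E5), apply part 2 with $\beta$ the time of the last update. Crashed edges have left $H$ by time $\beta+1$, so the quiescence time is at most $\min\{2t,t+2\}$.
- For (E3) and the second half of (E5), apply part 2 to every $\tau\ge\beta+2t$. In the latter case $\beta$ is the time at which the edge appears.
- For (E4), apply part 2 to any $\beta\ge\gamma$; no pause of length $t$ is needed. Exactly as in [10, Lemma 8.14], the guarantee is for a surviving edge, and a further soft crash suspends it for at most one time unit.

**Remark:** Some statements of [10] lie outside its Theorem 9.18, and we match them only in part.

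- Its introduction states a quiescence message complexity of $O(t|E|)$. Part 3 gives this bound in synchronous networks, and whenever each vertex takes $O(1)$ steps per time unit. For arbitrarily fast clocks we claim only one message per edge, direction and step.
- Its Corollary 9.17, which (E1) summarizes, bounds the size at a fixed time, as we do. A later remark extends this to all times assuming polynomially many hard crashes. Our extension in Section 4.1 assumes polynomially many updates of all kinds.
- We do not treat its faster bounds for insertions of matchings and other low-degree edge sets.

# 6 Open Questions

1. For constant $t$, the quiescence time is at least $\lfloor2t/3\rfloor$, and at least $t-1$ under the Erdős girth conjecture [10, Theorem 10.2]. Our bound is within an additive 3 of the latter. Can the delay $2t$ under continuing insertions also be reduced to $t+O(1)$ in asynchronous networks?
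2. The static algorithm of [11] has expected size $O(n^{1+1/t})$. Can this size be combined with (E3)?
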